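\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathbb{T}}
\newcommand\hra{\hookrightarrow}
\newcommand\Psh{\mathrm{Psh}}
\newcommand\pr{\mathrm{pr}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[A long $\C^n$ without plurisubharmonic functions]
{An elementary construction of a long $\C^n$ without plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Long $\C^n$, Fatou--Bieberbach domain, plurisubharmonic function,
polynomial hull}
\subjclass[2020]{32E10, 32E30, 32H02, 32U05}

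\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boc Thaler and Forstneri\v c that, for
every $n>1$, some long $\C^n$ carries only constant holomorphic and
plurisubharmonic functions. The proof uses neither Anders\'en--Lempert theory
nor Stolzenberg's totally real discs. Their role is taken by the monomial map
$(z,w)\mapsto(z,z^Nw)$ and the maximum principle on one explicit analytic disc.
The same map also turns every Fatou--Bieberbach domain in $\C^*\times\C^{n-1}$
into a non-Runge one when $N$ is large.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{long $\C^n$} is a complex manifold covered by open sets
$X_1\subset X_2\subset\cdots$, each biholomorphic to $\C^n$. Wold
\cite{Wold2010} discovered that for $n>1$ such a manifold need not be Stein.
Boc Thaler and Forstneri\v c then showed that its function theory can be
trivial. The purpose of this paper is to give an elementary proof of their
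result \cite[Theorem 1.1]{BF}.

\begin{theorem}\label{th:main}
Let $n>1$. There is a long $\C^n$ on which all holomorphic functions and all
plurisubharmonic functions are constant.
\end{theorem}

Plurisubharmonic functions are not assumed to be continuous.
Theorem \ref{th:main} is proved in Section \ref{sec:proof}. The further results
of \cite{BF}, on the stable core and on nonequivalent long $\C^n$'s, are not
treated here.

The theorem belongs to a line of work on increasing unions of Stein manifolds
which includes the non-Stein union of Forn\ae ss \cite{Fornaess1976} and the
union of polydiscs without nonconstant holomorphic functions of Forn\ae ss and
Stout \cite{FornaessStout1977}. For unions of copies of $\C^n$, the difficulty
is to produce injective holomorphic maps $\C^n\hra\C^n$ with non-Runge image.
The proof in \cite{BF} obtains them by the method of Wold \cite{Wold2008}. One
takes two totally real discs, constructed by Stolzenberg
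\cite{Stolzenberg1966}, whose union is holomorphically convex in $\C^*\times\C$
and has the origin in its polynomial hull. An isotopy shrinking these discs is
approximated first by biholomorphic maps of Runge neighborhoods and then by
automorphisms of $\C^*\times\C$. This last step rests on the
Anders\'en--Lempert theorem \cite{AL,FR} and on Varolin's density property of
$\C^*\times\C$ \cite{Varolin2001}. In \cite{BF} the approximation theorem is
applied once more, to move a prescribed point into the hull. Later accounts
\cite[Section 4.21]{Forstneric2017}, \cite{FK} and the recent extension to other
Stein manifolds by Huang, Kutzschebauch and Rong \cite{HKR} also rely on Wold's
method.

We replace all of these tools by two explicit automorphisms of
$\C^*\times\C^{n-1}$,
\[
   \tau(z,w)=\bigl(ze^{mh(w_1)},w\bigr),\qquad \sigma_N(z,w)=(z,z^Nw),
\]
where $h$ is a polynomial in one variable. The main point is
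Lemma \ref{lem:disc}: if the $z$-projection of an open set $V$ contains the unit
circle, then for large $N$ the polynomial hull of $\sigma_N(V)$ contains
$\{|z|\le1,\ |w|\le R\}$, with $R$ as large as we wish. Nothing is required of
the shape or the convexity of $V$. The map $\tau$ serves to wind a given open
set around the unit circle while pushing almost everything else inside it.
Apart from basic properties of plurisubharmonic functions, we use only Runge's
theorem in one variable and the classical theorem on attracting basins.

Three ideas come from earlier work. Passing through automorphisms of
$\C^*\times\C^{n-1}$, and taking a direct limit of the resulting maps, is due to
Wold \cite{Wold2008,Wold2010}. Letting the hull of one fixed set absorb more of
the manifold at each stage is the strategy of \cite{BF}. Finally, the disc in
Lemma \ref{lem:disc} has part of its boundary in the very set being estimated.
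This was suggested by Stolzenberg's example, in which each of two sets has a
piece lying in the hull of the other; see \cite[Section 2]{Wold2008}.

Section \ref{sec:nonRunge}, which is not needed for Theorem \ref{th:main},
deduces Wold's theorem on non-Runge Fatou--Bieberbach domains from
Lemma \ref{lem:disc}.

\section{Preliminaries}\label{sec:prel}

Fix $n>1$. We write points of $\C^n$ as $(z,w)$, with $z\in\C$ and
$w=(w_1,\dots,w_{n-1})$, and put $\pr(z,w)=z$. Let $\T\subset\C$ be the unit
circle, $\B\subset\C^n$ the open unit ball, and
\[
   Y=\C^*\times\C^{n-1},\qquad P_R=\{(z,w):|z|\le1,\ |w|\le R\}.
\]
For $N\in\N$, the polynomial map $\sigma_N(z,w)=(z,z^Nw)$ restricts to an
automorphism of $Y$ and satisfies $\sigma_N(P_R)\subset P_R$. The set of
plurisubharmonic functions on a complex manifold $X$ is denoted by $\Psh(X)$.
An injective holomorphic map $\C^n\hra\C^n$ is biholomorphic onto an open set,
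so preimages of Lebesgue null sets under it are null. If the map is not onto,
its image is called a \emph{Fatou--Bieberbach domain}.

We quote the following classical result; see Rosay and Rudin
\cite[Appendix]{RR}.

\begin{theorem}\label{th:basin}
Let $F$ be a holomorphic automorphism of $\C^2$ with a fixed point $p$ at which
both eigenvalues of $F'(p)$ have modulus less than $1$. Then the set of points
whose $F$-orbit converges to $p$ is a domain biholomorphic to $\C^2$.
\end{theorem}

It is needed only for the next fact, which is well known
(cf.\ \cite{Nishimura1984,RR}).

\begin{corollary}\label{cor:theta}
There is an injective holomorphic map $\theta\colon\C^n\hra Y$.
\end{corollary}

\begin{proof}
Let $F=F_2\circ F_1$, where $F_1(z,w)=(z,z-1+w/2)$ and $F_2(z,w)=(ze^{-w},w)$.
This automorphism of $\C^2$ fixes $(1,0)$, and its derivative there is
$\left(\begin{smallmatrix}0&-1/2\\ 1&1/2\end{smallmatrix}\right)$, with
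eigenvalues $(1\pm i\sqrt7)/4$ of modulus $1/\sqrt2$. The line $\{z=0\}$ is
invariant, so it misses the basin of $(1,0)$. Theorem \ref{th:basin} gives
$\theta$ for $n=2$. For $n>2$, take the product with the identity map of
$\C^{n-2}$.
\end{proof}

\section{Construction of a long $\C^n$ without plurisubharmonic functions}
\label{sec:proof}

We first recall how a sequence of injective holomorphic maps
$\phi_k\colon\C^n\hra\C^n$ $(k\in\N)$ defines a long $\C^n$
(cf.\ \cite{Wold2010}). Take one copy of $\C^n$ for each $k$, and identify the
$k$-th copy with an open subset of the next one by means of $\phi_k$. The union
$X$ comes with injections $\psi_k\colon\C^n\hra X$ satisfying
\begin{equation}\label{eq:comm}
   \psi_k=\psi_{k+1}\circ\phi_k,
\end{equation}
which we take as charts. The sets $X_k=\psi_k(\C^n)$ are open, increase with
$k$, and cover $X$. Any two points lie in a common $X_k$, so $X$ is Hausdorff
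and connected. Hence $X$ is a long $\C^n$.

The maps $\phi_k$ will be built from the following lemma.

\begin{lemma}\label{lem:disc}
Let $V\subset\C^n$ be an open set with $\T\subset\pr(V)$, and let $R>0$. For
all sufficiently large $N$ we have
\[
   \max_{P_R}u\ \le\ \sup_{\sigma_N(V)}u\qquad\text{for every }u\in\Psh(\C^n).
\]
\end{lemma}

\begin{proof}
Since $\T$ is compact, it is contained in $\pr(Q)$ for some compact set
$Q\subset V$. Choose $\epsilon>0$ such that
\begin{equation}\label{eq:box}
   (a,c)\in Q,\quad |z-a|<\epsilon,\quad |w-c|<\epsilon
   \quad\Longrightarrow\quad (z,w)\in V.
\end{equation}
Increasing $R$ only strengthens the claim, so we may assume that
$|c|+\epsilon\le R$ for all $(a,c)\in Q$.

For $1/2<q<1$, the set
\[
   D=\{\zeta\in\C:|1+\zeta|>2q|\zeta|\}
\]
is the round disc with diameter
$\bigl(-\frac1{2q+1},\frac1{2q-1}\bigr)$; it contains $0$ and $1$. As
$q\nearrow1$, its closure decreases to the closed disc with diameter
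$[-\frac13,1]$, which meets $\{|\zeta|\ge1\}$ only at $1$. We can therefore fix
$q$ such that
\begin{equation}\label{eq:bump}
   \zeta\in\overline D,\quad |\zeta|\ge1\quad\Longrightarrow\quad
   |\zeta-1|<\epsilon .
\end{equation}
Let $N$ be any integer with $2Rq^N<\epsilon$.

Let $u\in\Psh(\C^n)$, put $M=\max_{P_R}u$ and $S=\sup_{\sigma_N(V)}u$, and
suppose that $S<M$. By the maximum principle in the variable $z$, we have
$M=u(a,b)$ for some $(a,b)\in P_R$ with $|a|=1$. Pick $c$ with $(a,c)\in Q$, and
define $g\colon\C\to\C^n$ by
\[
   g(\zeta)=\Bigl(a\zeta,\ (a\zeta)^Nc+
   \Bigl(\frac{1+\zeta}{2}\Bigr)^{N}(b-a^Nc)\Bigr).
\]
Then $g(1)=(a,b)$. For $\zeta\in\partial D$ we have $g(\zeta)=\sigma_N(a\zeta,t)$,
where
\[
   t=c+\Bigl(\frac{1+\zeta}{2a\zeta}\Bigr)^{N}(b-a^Nc),
   \qquad |t-c|=q^N|b-a^Nc|\le 2Rq^N<\epsilon.
\]
There are two cases for such $\zeta$.
\begin{itemize}
\item If $|\zeta|\le1$, then $(a\zeta,t)\in P_R$. Hence $g(\zeta)\in P_R$ and
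$u(g(\zeta))\le M$.
\item If $|\zeta|>1$, then $(a\zeta,t)\in V$ by \eqref{eq:bump} and
\eqref{eq:box}. Hence $u(g(\zeta))\le S$.
\end{itemize}
The second case occurs on an open arc of $\partial D$ containing $1/(2q-1)$.
This arc has harmonic measure $\omega>0$ with respect to the point $1\in D$.
Since $u\circ g$ is subharmonic,
\[
   M=u(g(1))\le(1-\omega)M+\omega S<M,
\]
which is a contradiction.
\end{proof}

The next lemma is the inductive step.

\begin{lemma}\label{lem:step}
For every nonempty open set $U\subset\C^n$ there is a closed Lebesgue null set
$Z\subset\C^n$ with the following property. For each compact set
$L\subset\C^n\setminus Z$ there is an injective holomorphic map
$\phi\colon\C^n\hra\C^n$ such that
\[
   \sup_L\,u\circ\phi\ \le\ \sup_U\,u\circ\phi
   \qquad\text{for every }u\in\Psh(\C^n).
\]
\end{lemma}

\begin{proof}
Take $\theta$ from Corollary \ref{cor:theta}. After composing it with a dilation
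in $z$ and a translation in $w$, we may assume that $(1,0)\in\theta(U)$. Put
$Z=\theta^{-1}(\{\Re w_1=0\})$, a closed null set.

Let $L\subset\C^n\setminus Z$ be compact. For some $\delta\in(0,1)$, the values
of $w_1$ on $\theta(L)$ lie in the union of two rectangles
\[
   E=\{\zeta\in\C:\delta\le|\Re\zeta|\le1/\delta,\ |\Im\zeta|\le1/\delta\}.
\]
The complement of $E\cup\{0\}$ is connected, so Runge's theorem gives a
polynomial $p$ with $|p+1|<1/2$ on $E$ and $|p(0)|<1/2$. Then $h=p-p(0)$
satisfies $h(0)=0$ and $\Re h<0$ on $E$. For $m\in\N$, consider the automorphism
\[
   \tau(z,w)=\bigl(ze^{mh(w_1)},w\bigr)
\]
of $Y$. If $m$ is large enough, it has the following two properties.
\begin{itemize}
\item[(a)] \emph{$\tau(\theta(L))\subset P_R$ for some $R>0$.} Indeed, $z$ is
bounded on $\theta(L)$, and $e^{mh}\to0$ uniformly on $E$ as $m\to\infty$.
\item[(b)] \emph{The open set $V=\tau(\theta(U))$ satisfies $\T\subset\pr(V)$.}
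Indeed, $\theta(U)$ contains the points with $z=1$ and $w=(\zeta,0,\dots,0)$
for all $\zeta$ in a small disc $\Delta$ about $0$, so $\pr(V)$ contains
$\exp(mh(\Delta))$. As $h$ is nonconstant, $h(\Delta)$ is a neighborhood of $0$.
Thus $mh(\Delta)$ contains the segment $[-\pi i,\pi i]$ for large $m$.
\end{itemize}
Fix such $m$ and $R$, and let $N$ be given by Lemma \ref{lem:disc} for $V$ and
$R$. The map $\phi=\sigma_N\circ\tau\circ\theta$ is injective, because $\sigma_N$
and $\tau$ are automorphisms of $Y$. We have
$\phi(L)\subset\sigma_N(P_R)\subset P_R$ and $\phi(U)=\sigma_N(V)$, so
Lemma \ref{lem:disc} yields the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\mu$ be the standard Gaussian probability measure on $\C^n$; it has the
same null sets as Lebesgue measure. We choose the maps $\phi_k$ inductively.
Suppose that $k\ge1$ and that $\phi_1,\dots,\phi_{k-1}$ have been chosen. For
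$j\le k$ write $\Phi_{k,j}=\phi_{k-1}\circ\cdots\circ\phi_j$, where $\Phi_{k,k}$
is the identity. Let $Z_k$ be the set which Lemma \ref{lem:step} associates to
$U_k=\Phi_{k,1}(\B)$. The sets $\Phi_{k,j}^{-1}(Z_k)$ are null, and
$\C^n\setminus Z_k$ is an increasing union of a sequence of compact sets. Since
$\mu$ is finite, there is a compact set $L_k\subset\C^n\setminus Z_k$ with
\begin{equation}\label{eq:small}
   \mu\bigl(\Phi_{k,j}^{-1}(\C^n\setminus L_k)\bigr)<1/k,\qquad j=1,\dots,k.
\end{equation}
Let $\phi_k$ be the map given by Lemma \ref{lem:step} for $U_k$ and $L_k$.

Let $X$ be the long $\C^n$ defined by the sequence $(\phi_k)$. Given
$u\in\Psh(X)$, put $u_k=u\circ\psi_k\in\Psh(\C^n)$ and
$M=\max_{\overline\B}u_1$. By \eqref{eq:comm} we have $u_k=u_{k+1}\circ\phi_k$,
and so $u_j=u_k\circ\Phi_{k,j}$ for $j\le k$. The choice of $\phi_k$, applied to
the function $u_{k+1}$, gives
\[
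   \sup_{L_k}u_k\le\sup_{U_k}u_k=\sup_{\B}u_1\le M .
\]
Together with \eqref{eq:small}, this shows that $\mu(\{u_j>M\})<1/k$ whenever
$j\le k$. Letting $k\to\infty$, we see that each $u_j$ satisfies $u_j\le M$
almost everywhere. By the submean value inequality on balls, $u_j\le M$
everywhere. Thus $u\le M$ on $X$, with equality at some point of
$\psi_1(\overline\B)$. Since $X$ is connected, $u$ is constant by the maximum
principle.

If $f$ is holomorphic on $X$, then $\Re f$ and $\Im f$ are plurisubharmonic, so
$f$ is constant as well.
\end{proof}

\begin{remark}
In \cite{BF} the hull of a fixed compact set is made to contain a countable
dense set. A bound on such a set controls continuous functions, but not general
plurisubharmonic ones: a nonconstant plurisubharmonic function on $\C^n$ can
equal $-\infty$ on a countable dense set. This is why we work with sets of full
measure.
\end{remark}

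\section{Non-Runge Fatou--Bieberbach domains}\label{sec:nonRunge}

A domain in $\C^n$ is \emph{Runge} if every holomorphic function on it is a
locally uniform limit of polynomials. Wold \cite{Wold2008} proved that
Fatou--Bieberbach domains need not be Runge. Lemma \ref{lem:disc} gives this
result in an explicit form, which applies for instance to the basin in the
proof of Corollary \ref{cor:theta}.

\begin{corollary}
If $\Omega\subset\C^*\times\C^{n-1}$ is a Fatou--Bieberbach domain, then for all
sufficiently large $N$ the Fatou--Bieberbach domain $\sigma_N(\Omega)$ is not
Runge in $\C^n$.
\end{corollary}

\begin{proof}
The function $z$ is nonconstant and has no zeros on $\Omega\cong\C^n$, so
$\pr(\Omega)=\C^*$ by Picard's theorem. Choose an open set $V\Subset\Omega$ with
$\T\subset\pr(V)$, and let $N$ be so large that Lemma \ref{lem:disc} holds with
$R=1$. If $\sigma_N(\Omega)$ were Runge, approximation of $1/z$ would give a
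polynomial $f$ with $|1-zf|\le1/2$ on $\sigma_N(V)$. By Lemma \ref{lem:disc},
the same bound would hold on $P_1$. But $1-zf$ equals $1$ at the origin.
\end{proof}

\end{document}
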